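\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{clm}{Claim}
\newtheorem{crl}{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\dg}{^\circ}
\newcommand{\mean}{\bar\theta}
\DeclareMathOperator{\re}{Re}

\title{Fully transitive tilings of spheres and Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
McMullen proved that a convex polytope is regular if its symmetry group is
transitive on the faces of each dimension. We determine, in every dimension,
how far this fails for face-to-face tilings by convex polytopes. In Euclidean
$d$-space the non-regular examples form a single one-parameter family of
lattice tilings by rhombohedra. On spheres there is exactly one non-regular
example in all dimensions together: a tiling of the 3-sphere by 120
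pentagonal bipyramids. Its face lattice shows that the combinatorial analogue
of McMullen's theorem is false for complete fans.
\end{abstract}
\maketitle

\section{Introduction}
Our subject is the tilings of the sphere $\S^d$ and of Euclidean space $\E^d$
that have just one orbit of faces in each dimension. We begin with the
definitions.

A \emph{convex polytope} in $\S^d$ is the intersection of $\S^d$ with a pointed
polyhedral cone in $\E^{d+1}$. It lies in an open hemisphere, and central
projection turns it into a Euclidean convex polytope with the same face
lattice. A \emph{tiling} of $\S^d$ or $\E^d$ is a locally finite covering by
convex $d$-polytopes, the \emph{tiles}, any two of which meet in a common face
(possibly empty). Thus a tiling of $\S^d$ is the same thing as a complete fan
in $\E^{d+1}$. The \emph{faces} of a tiling are the faces of its tiles, a
\emph{flag} is a maximal chain of faces, and a \emph{symmetry} is an isometry
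permuting the tiles. A tiling or polytope is \emph{regular} if its symmetry
group is transitive on the flags. It is \emph{fully transitive} if this group is
transitive on the $k$-faces for each $k$.

The first condition looks much stronger than the second. Nevertheless,
McMullen \cite[4C6]{McM} showed in 1968 that fully transitive convex polytopes
are regular, and this theorem underlies Matteo's classification of the convex
polytopes with two flag orbits \cite{Ma1}. As Matteo points out, it does not
carry over to tilings. The faces of a vertex-transitive polytope are inscribed
in spheres, whereas those of a vertex-transitive tiling need not be. The
translates of a rhombus give a counterexample, and by the tables of Gr\"unbaum
and Shephard \cite{GS} there are no others in the plane. Matteo proved that no
counterexample in $\E^d$, $d\geq3$, has exactly two flag orbits.

In $\E^3$, Dress, Huson and Moln\'ar \cite{DHM} enumerated the periodic
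face-transitive tilings up to equivariant homeomorphism, and fully transitive
tilings with curved tiles occur in crystallography \cite{DOY}. We know of no
earlier classification for spheres, or for $\E^d$ with $d\geq4$. Theorems
\ref{thm:E} and \ref{thm:S} give the complete answer, with no restriction on
the number of flag orbits.

Let $a_1,\dotsc,a_d$ be unit vectors with $a_i\cdot a_j=t$ for all $i\neq j$,
where $-1/(d-1)<t<1$ and $t\neq0$. The parallelotope they span, translated by
the lattice they generate, tiles $\E^d$. We call this tiling, or any similar
copy, \emph{rhombohedral}.

\begin{thm}\label{thm:E}
For every $d\geq2$, a tiling of $\E^d$ is fully transitive if and only if it is
regular or rhombohedral.
\end{thm}

\begin{thm}\label{thm:S}
For every $d\geq2$, a fully transitive tiling of $\S^d$ is regular, with exactly
one exception up to isometry. The exception is a tiling $\sB$ of $\S^3$ by $120$
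pentagonal bipyramids, with $120$ vertices, $600$ edges and $600$ triangles.
\end{thm}

Theorem \ref{thm:S} contains McMullen's theorem. Indeed, a fully transitive
polytope projects from its center to a fully transitive spherical tiling, and
this cannot be $\sB$, since the convex hull of the vertices of $\sB$ will turn
out to be the 600-cell. The tiles of $\sB$ have vertices of degrees 4 and 5,
which gives the following.

\begin{crl}\label{crl:comb}
There is a complete fan in $\E^4$ whose face lattice has an automorphism group
transitive on the faces of each dimension, but not on the flags.
\end{crl}

Our main tool is an average of dihedral angles, in the spirit of Perles and
Shephard \cite{PS}. It is set up in Section \ref{sec:prelim}, where we also
reduce to the cases in which the 2-faces are triangles, quadrilaterals or
pentagons. Section \ref{sec:ex} constructs the examples, and Sections
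\ref{sec:tri}--\ref{sec:pent} treat the three cases.

\section{Preliminary Facts}\label{sec:prelim}
The directions normal to a face of a polytope, pointing into the polytope,
form a spherical polytope, the \emph{figure} at that face. At a $j$-face of a
tiling, the figures of the tiles form a tiling of $\S^{d-j-1}$, the
\emph{link}. The figure of a $k$-polytope $P$ at a $(k-3)$-face is a convex
spherical polygon. Its sides are dihedral angles of facets of $P$, and its
angles are dihedral angles of $P$. (The dihedral angles of a polygon are its
angles.) Such a polygon has perimeter less than $360\dg$, and each side is
shorter than the sum of the others.

We use the following known results.
\begin{enumerate}[label=(K\arabic*)]
\item\label{arm} (Cauchy's arm lemma \cite{SZ}.) Suppose two convex spherical
polygons, possibly with straight angles, agree in all side lengths but one. If
every angle not on that side is at least as large in the second polygon as in
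the first, then so is that side, strictly unless these angles all agree.
Consequently, for two incongruent convex polygons with the same side lengths,
the differences of corresponding angles change sign at least four times.
\item\label{cauchy} (Cauchy's rigidity theorem \cite[Chapter 3]{Al}.) An
isomorphism between the face lattices of two convex polytopes of dimension at
least 3, both spherical or both Euclidean, is induced by an isometry provided
that this is so on each 2-face.
\item\label{equi} (\cite[Theorem 1B9]{ARP}.) A convex polytope is
combinatorially regular if it is equivelar, that is, if for each $i$ the number
of $i$-faces between an $(i-2)$-face and an incident $(i+1)$-face is constant.
\item\label{six} (\cite{FW}.) There are six combinatorial types of simplicial
3-polytope with all vertex degrees 4 or 5: the octahedron, pentagonal
bipyramid, snub disphenoid, triaugmented triangular prism, gyroelongated square
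bipyramid, and icosahedron.
\item\label{kalai} (Kalai \cite{Ka}.) Every convex polytope of dimension at
least 5 has a 2-face with three or four sides.
\end{enumerate}

From now on $\sT$ is a fully transitive tiling of $\S^d$ or $\E^d$, $d\geq2$,
with symmetry group $G$. All its $k$-faces are congruent. In particular, all
edges have one length $\ell$, and the 2-faces are equilateral $p$-gons for some
$p$. Each $(d-2)$-face lies in the same number $r\geq3$ of tiles.

On the sphere, let $f_k$ be the number of $k$-faces. In Euclidean space $G$ is
discrete and cocompact, so it contains a full lattice of translations, and we
let $f_k$ count the $k$-faces modulo this lattice.

\begin{clm}\label{count}
Let $j<k$, and let $O$ be a $G$-invariant set of pairs consisting of a $j$-face
and a $k$-face containing it. Among the pairs with a given $k$-face, and among
those with a given $j$-face, the same fraction belong to $O$.
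\end{clm}
\begin{proof}
By transitivity, each fraction equals the fraction of all pairs that belong to
$O$, counted modulo the lattice in the Euclidean case.
\end{proof}

For $2\leq k\leq d$, let $\mean_k$ be the arithmetic mean of the dihedral angles
of a $k$-face.

\begin{clm}\label{mean}
We have $\mean_d=360\dg/r\leq120\dg$, and $\mean_k<120\dg$ for $k<d$.
\end{clm}
\begin{proof}
The $r$ angles around a $(d-2)$-face sum to $360\dg$; average over these faces.
For $k<d$, work in a $(k+1)$-face. Around each of its $(k-2)$-faces there are at
least three $k$-faces, and their angles sum to less than $360\dg$. Again
average.
\end{proof}

\begin{clm}\label{reg}
The tiling $\sT$ is regular if its tiles are regular, or if for some $k\geq2$ its
$k$-faces are regular with dihedral angle at least $90\dg$.
\end{clm}
\begin{proof}
A regular polytope of given shape and size is determined by one facet and the
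side on which it lies. So if the tiles are regular, an isometry from one tile
to another carries neighbors to neighbors, and is a symmetry of $\sT$. Hence
$\sT$ is regular.

Under the second hypothesis, with $k<d$, exactly three facets of a $(k+1)$-face
$H$ meet at each of its $(k-2)$-faces. So $H$ is equivelar, and it is regular by
\ref{equi} and \ref{cauchy}. Its dihedral angle is the angle of an equilateral
spherical triangle with side at least $90\dg$, and so is at least $90\dg$. By
induction the tiles are regular.
\end{proof}

Suppose that $d=2$. If $p=3$ the tiles are regular. If $p\geq4$ then
$\mean_2\geq90\dg$, so either $r=3$, or $p=r=4$ and the tiling is Euclidean. When
$r=3$, apply Claim \ref{count} to an orbit of vertex--edge pairs. The fraction
is a multiple of both $1/2$ and $1/3$, so it is $1$. Thus the three edges at a
vertex are equivalent under its stabilizer, all angles are $120\dg$, and the
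tiles are regular. The Euclidean case $p=4$ is included in
Section~\ref{sec:Equad}. Elsewhere we assume $d\geq3$. Then $\mean_2<120\dg$, so
$p\in\{3,4,5\}$.

\section{The Examples}\label{sec:ex}
The faces of a rhombohedral tiling are the lattice translates of the
parallelotopes $\sum_{i\in I}[0,a_i]$. Every permutation of the $a_i$ extends to
a symmetry, so the tiling is fully transitive. Its 2-faces are not squares, so
it is not regular.

To construct $\sB$, start from the regular tiling $\{3,3,5\}$ of $\S^3$ by 600
tetrahedra, five around each edge. Its vertices may be taken to be the binary
icosahedral group $2I$ of unit quaternions \cite{Cox}. The neighbors of $1$ are
the twelve elements with real part $\cos36\dg$. They form an icosahedron, on
which conjugation by $2I$ induces all the rotations. Fix one of them, $\omega$,
and call the 120 edges $\{g,g\omega\}$ \emph{axes}. They make up the classical
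Hopf fibration of the 600-cell by twelve decagons.

No tetrahedron contains two axes. Two axes with a common vertex are excluded
because $g$ and $g\omega^2$ are not adjacent. If disjoint axes $\{1,\omega\}$ and
$\{h,h\omega\}$ lay in one tetrahedron, then $h$, $h\omega$ and $h\omega^{-1}$
would all have real part $\cos36\dg$, contradicting
$\re(h\omega)+\re(h\omega^{-1})=2\re(h)\cos36\dg$. Since $120\cdot5=600$, each
tetrahedron contains exactly one axis.

The five tetrahedra around an axis form a pentagonal bipyramid. Its dihedral
angles are $144\dg$ at the ten lateral edges and $72\dg$ at the five equatorial
edges, so it is convex. The intersection of two of these bipyramids is a convex
union of proper faces of each, and hence a single face of each. So they form a
tiling, which we call $\sB$.

Left multiplication by $2I$ is transitive on the vertices and on the tiles of
$\sB$. Conjugation by the normalizer of $\langle\omega\rangle$ in $2I$ preserves
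$\sB$ and is transitive on the ten neighbors of $1$ other than $\omega^{\pm1}$.
This gives transitivity on edges. Finally, consider the tile with axis
$\{1,\omega\}$. Conjugation by $\omega$ permutes its five tetrahedra cyclically.
If $q\in2I$ satisfies $q\omega q^{-1}=\omega^{-1}$, the symmetry
$x\mapsto\omega qxq^{-1}$ exchanges its apexes. So its ten triangles are
equivalent. Thus $\sB$ is fully transitive, and it is not regular because its
tiles are not.

\section{Triangles}\label{sec:tri}
Let $p=3$. We shall meet convex polytopes whose 2-faces are equilateral
triangles, but which may be spherical. We therefore need estimates that hold
for every edge length. In Euclidean space, polytopes of this kind with regular
facets were classified in \cite{FW} and \cite{Bl}.

\subsection{Equilateral polygons}
Let $K$ be an equilateral convex spherical polygon with side $\alpha$, and put
$s=\sin(\alpha/2)$. Define the \emph{span} of an angle $\theta$ of $K$ to be
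$2\cos(\alpha/2)\sin(\theta/2)$. It increases with $\theta$. It equals the
straight-line distance between the two neighboring vertices, in units of the
chord of a side. So the regular triangle, quadrilateral and pentagon have spans
$1$, $\sqrt2$ and $\varphi=(1+\sqrt5)/2$. If $\alpha\geq60\dg$, then
\begin{equation}\label{table}
\text{spans } \tfrac54,\ \sqrt2,\ \tfrac32,\ \varphi
\text{ give angles of at least } 92\dg,\ 109\dg,\ 120\dg,\ 138\dg.
\end{equation}

\begin{clm}\label{poly}
\leavevmode
\begin{enumerate}[label=\upshape(\alph*)]
\item If $K$ is a quadrilateral, opposite angles are equal, and the two spans
$x,y$ satisfy $(1-s^2x^2)(1-s^2y^2)=\cos^2\alpha$.
\item If $K$ is a pentagon, possibly with straight angles, each other angle has
span at least $1/(2\cos\alpha)$. The inequality is strict if there are no
straight angles.
\item Let $K$ be a pentagon with a mirror symmetry. Write its spans in cyclic
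order as $x,z,y,y,z$. Then $y^2=1+x$. Unless $K$ is regular, $x$ and $y$ lie
strictly on one side of $\varphi$, and $z$ strictly on the other.
\end{enumerate}
\end{clm}
\begin{proof}
(a) The diagonals cut $K$ into four congruent right triangles. Apply the
spherical Pythagorean theorem.

(b) Straighten the two angles adjacent to the given angle $\theta$. By
\ref{arm}, the isosceles triangle with legs $2\alpha$ and apex angle $\theta$ has
base at least $\alpha$. That is, $\sin2\alpha\,\sin(\theta/2)\geq\sin(\alpha/2)$,
which is the assertion.

(c) The four vertices off the mirror form an isosceles trapezoid, and Ptolemy's
theorem gives $y^2=1+x$. Thus $x-\varphi$ and $y-\varphi$ have the same sign. Now
compare $K$ with the regular pentagon of side $\alpha$, using the four sign
changes of \ref{arm}.
\end{proof}

\subsection{Deltahedra}
A \emph{deltahedron} will be a convex 3-polytope, spherical or Euclidean, whose
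faces are equilateral triangles. Their angle $\alpha$ is at least $60\dg$. Its
vertex figures are equilateral polygons of side $\alpha$ with at most five
sides. By \ref{cauchy}, all its combinatorial automorphisms are symmetries. Put
$\alpha_0=2\arctan(1/\varphi)\approx63.4\dg$.

\begin{clm}\label{delta}
\leavevmode
\begin{enumerate}[label=\upshape(\alph*)]
\item A deltahedron is a tetrahedron, a triangular bipyramid, or one of the six
types in \ref{six}.
\item The last four types in \ref{six} have mean dihedral angle greater than
$120\dg$. The pentagonal bipyramid has mean dihedral angle less than, equal to,
or greater than $120\dg$ according as $\alpha$ is less than, equal to, or greater
than $\alpha_0$.
\item If $\cos\alpha\leq1/3$, a deltahedron with a vertex of degree $5$ is a
pentagonal bipyramid or an icosahedron.
\end{enumerate}
\end{clm}
\begin{proof}
The edges at a vertex of degree 3 have span 1. By Claim \ref{poly}(b), such a
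vertex has no neighbor of degree 5. If it has a neighbor of degree 3 we get the
tetrahedron, and otherwise the triangular bipyramid. This proves (a).

For (b) we use \eqref{table} and Claim \ref{poly}(c). In the icosahedron all
spans are $\varphi$.

In the gyroelongated square bipyramid, the eight edges at the apexes have span
$\sqrt2$. So at a vertex of degree 5 we have $x=\sqrt2$, $y>3/2$ and $z>\varphi$.
There are eight edges of each kind, and $109+120+138>360$.

In the triaugmented triangular prism, the twelve edges at the vertices of
degree 4 have span $\sqrt2$. At a vertex of degree 5 these give $z=\sqrt2$, so
the other nine edges have span greater than $\varphi$. Here
$12\cdot109+9\cdot138>21\cdot120$.

The snub disphenoid has six edges of span $x$, eight of span $y$ and four of span
$z$. Call their angles $\xi,\eta,\zeta$. The vertex figures have spans $x,y,x,y$
and $x,z,y,y,z$. Therefore
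\[
(1-s^2x^2)\bigl(1-s^2(1+x)\bigr)=(1-2s^2)^2 ,
\]
with both factors positive and $1/4\leq s^2<\sin^236\dg<0.35$. The left side
decreases with $x$. It exceeds the right side by
$s^2\bigl(3-x-x^2+s^2(x^3+x^2-4)\bigr)$, which is positive at $x=1.25$ and
negative at $x=1.3$. So $1.25<x<1.3$ and $y>3/2$, whence $\xi>92\dg$ and
$\eta>120\dg$. The diagonal of the pentagon that cuts off $\xi$ divides $\zeta$
in two. The triangle cut off is half of the quadrilateral vertex figure, so one
part is $\eta/2$. For the other part $\zeta'$, the law of cosines gives
\[
\cos\zeta'=\frac{x\cos\alpha-1}{2\cos(\alpha/2)\sqrt{1-s^2x^2}}
<\frac{-0.35}{\sqrt3\,\sqrt{1-25/64}}<\cos104\dg .
\]
So $\zeta>164\dg$, and $6\cdot92+8\cdot120+4\cdot164>18\cdot120$.

The pentagonal bipyramid has ten lateral edges of span $\varphi$ and angle $L$,
and five equatorial edges of angle $E$. The figure at an equatorial vertex
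gives $\cot(E/2)=\cos\alpha\,\tan(L/2)$. Hence each of the following is
equivalent to the next, and likewise with equalities:
\begin{gather*}
2L+E>360\dg,\qquad \cot(E/2)<-\cot L,\qquad (1-2\cos\alpha)\tan^2(L/2)>1,\\
\sin(L/2)>\frac1{2s},\qquad \tan(\alpha/2)>\frac1\varphi .
\end{gather*}

In (c), every span at a vertex of degree 5 is at least $3/2$, by Claim
\ref{poly}(b). The three types to be excluded were just seen to have a span of
at most $\sqrt2$ at such a vertex.
\end{proof}

\subsection{The first face that is not a simplex}
If the tiles are simplices, they are regular, and we are done by Claim
\ref{reg}. Otherwise let $k\geq3$ be least such that a $k$-face $F$ is not a
simplex. Let $\tau_m$ be the dihedral angle of the regular $m$-simplex of edge
$\ell$, when this exists. Then $\cos\tau_2\leq1/2$ and
$\cos\tau_{m+1}=\cos\tau_m/(1+\cos\tau_m)$, so $\cos\tau_m\leq1/m$. In particular
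$\tau_3>70\dg$, and $\tau_m>75\dg$ for $m\geq4$.

The figures of $F$ at its $(k-3)$-faces are equilateral polygons with side
$\tau_{k-1}$. They have at most five sides, and at most four if $k\geq5$. They
are not all triangles, since then $F$ would be a simplex. If they are all
quadrilaterals, then $F$ is equivelar and hence regular. Its dihedral angle
then exceeds $90\dg$, and $\sT$ is regular by Claim \ref{reg}. Two cases remain.

\subsubsection{Triangles and quadrilaterals occur, but no pentagons}
Any two $(k-2)$-faces of $F$ are joined by a chain in which consecutive members
share a $(k-3)$-face. So some quadrilateral has an angle $\tau_k$. It consists
of two equilateral triangles, and its angles are $\tau_k$ and $2\tau_k<180\dg$.
Following the chains, every dihedral angle of $F$ is $\tau_k$ or $2\tau_k$.

Take a $(k-2)$-face where the angle is $2\tau_k$. Consider the $k$-faces around
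it, in $\sT$ if $k=d$, and in a $(k+1)$-face containing $F$ if $k<d$. Their
angles sum to $m\tau_k\leq360\dg$ for an integer $m$. We have $m\geq5$: when $k=d$
because $4\tau_k<360\dg$, and when $k<d$ because the other angles must sum to
more than $2\tau_k$. This forces $k=3$ and $m=5$. So $F$ is a triangular
bipyramid, with angle $2\tau_3$ at its three equatorial edges.

If $d=3$, Claim \ref{count} shows that each edge is equatorial in a third of
the tiles around it. Then $m=4r/3$, which is not $5$. If $d\geq4$, let $H$ be a
4-face. Every triangle of $H$ has an edge that is equatorial in some facet. The
figure of $H$ at this edge is an equilateral pentagon of side $\tau_3$, with some
straight angles. By Claim \ref{poly}(b) and \eqref{table}, every dihedral angle
of $H$ has span at least $3/2$, and so exceeds $120\dg$, as $\tau_3>60\dg$. This
contradicts Claim \ref{mean}.

\subsubsection{A pentagon occurs}
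Suppose $k=4$. The vertex figures of $F$ are deltahedra with face angle
$\tau_3>\alpha_0$, and Claim \ref{delta}(c) applies to them. In a pentagonal
bipyramid or icosahedron, each vertex figure is a pentagon or a quadrilateral
with a span $\varphi$. In a tetrahedron, triangular bipyramid or octahedron,
each is a triangle or a quadrilateral with a span $1$ or $\sqrt2$. These lists
are disjoint. Indeed, by Claim \ref{poly}(a), the partner of the span $\sqrt2$
is $\sqrt2$, and the spans $1$ and $\varphi$ are partners only when
$s^2=(3-\varphi^2)/(4-\varphi^2)<1/3$, whereas here $s^2\geq1/3$. The figures at
adjacent vertices of $F$ share the figure of the edge between them. So all
vertex figures of $F$ are pentagonal bipyramids or icosahedra. Claim
\ref{delta}(b) now gives $\mean_4>120\dg$, a contradiction.

So $k=3$, and by Claims \ref{mean} and \ref{delta}, $F$ is a pentagonal
bipyramid. Its angles satisfy $L\geq138\dg$ and $L\neq E$, the latter because
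$\varphi\neq\sqrt2$.

Suppose $d\geq4$, and let $H$ be a 4-face. An edge of $H$ is lateral in at most
two facets, so it is equatorial in at least one. Overall, lateral edges are
twice as numerous as equatorial ones. Hence every edge figure of $H$ is a
triangle with sides $L,L,E$. Now take a triangle $R$ of $H$. One edge of $R$ is
equatorial in one facet containing $R$, a different edge is equatorial in the
other, and the third edge is lateral in both. So the dihedral angle of $H$ at
$R$ is both a base angle and the apex angle of the triangle with sides $L,L,E$.
This gives $L=E$, a contradiction.

Thus $d=3$. By Claim \ref{count}, each edge is lateral in two thirds of the tiles
around it. Since $3L>360\dg$, we get $r=3$ and $2L+E=360\dg$. So
$\alpha=\alpha_0$, the tiling is spherical, and by \ref{cauchy} its tiles are
congruent to those of $\sB$.

\subsection{Uniqueness of $\sB$}\label{sec:unique}
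Cut each tile of $\sT$ into five regular tetrahedra around its axis. The
resulting tiling is $\{3,3,5\}$. It remains to see which edges can be the axes.

The link of a vertex $v$ in $\sT$ is trivalent. Its pentagons and quadrilaterals
are in the ratio $2:5$, by Claim \ref{count}, and they cover the twenty triangles
of the icosahedral link of $v$ in $\{3,3,5\}$. So there are two pentagons and five
quadrilaterals. By \ref{six}, applied to the dual, the link is a pentagonal
prism. Hence the two axes at $v$ lead to opposite vertices of the icosahedron,
its \emph{poles}. The belt of ten triangles between them is paired into
quadrilaterals in one of two ways, and the five edges inside these
quadrilaterals are also axes. This allows $6\cdot2=12$ \emph{patterns} at $v$,
all equivalent under the symmetries of $\{3,3,5\}$ that fix $v$.

A pattern at $v$ is determined by one axis containing $v$ together with one axis
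in the link of $v$. Let $w$ be a neighbor of $v$ other than a pole. Then $w$ lies
on one of the five axes in the belt. Also $w$ is adjacent to a pole $u$, so the
axis $vu$ lies in the link of $w$. Thus the pattern at $v$ determines the pattern
at $w$. Since the graph of $\sT$ is connected, it determines $\sT$. Hence $\sT$ is
congruent to $\sB$.

\section{Quadrilaterals}\label{sec:quad}
Let $p=4$. The 2-faces are rhombi, with angles $\beta\leq\gamma$. If
$\beta=\gamma$, then $\sT$ is regular by Claim \ref{reg}. So assume
$\beta<\gamma$.

\subsection{Euclidean space}\label{sec:Equad}
Here we allow $d=2$. All 2-faces are centrally symmetric, so all faces are
zonotopes \cite[Section 7.3]{Zi}.

\begin{clm}\label{par}
The tiles are parallelotopes, and $r=4$.
\end{clm}
\begin{proof}
Suppose $k\geq3$ is least such that a $k$-face $Z$ is not a parallelotope. Then
$Z$ has $n\geq k+1$ generators, any $k$ of which are independent. Projecting
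along any $k-2$ generators gives a $2(n-k+2)$-gon, whose angles are the dihedral
angles at the faces parallel to those generators. So
\[
\mean_k=180\dg-\frac{180\dg}{n-k+2}\geq120\dg .
\]
By Claim \ref{mean}, $k=d$ and $n=d+1$.

Measure solid angles as fractions of the full angle. The vertex angles of an
$m$-dimensional zonotope with $m+1$ generators $g_i$ in general position sum to
$m$. To see this, rescale the generators so that $\sum g_i=0$, which does not
change the angles. The zonotope becomes a linear image of the Voronoi cell of
the lattice $A_m$. It tiles space by translations, and its vertices
$\sum_{i\in S}g_i$ fall into $m$ translation classes according to $|S|$.

Apply this to $Z$ and to its projections along single generators. The angles
around each face of $\sT$ sum to $1$, so $f_0=d\,f_d$ and $f_1=(d+1)(d-1)f_d$.
Thus every vertex has degree $2(d^2-1)/d$, which is not an integer for $d\geq3$.

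So the tiles are parallelotopes. Their dihedral angles come in supplementary
pairs, whence $\mean_d=90\dg$ and $r=4$.
\end{proof}

It follows that each vertex link is combinatorially the boundary of a
cross-polytope. Indeed, consider a simplicial tiling of $\S^n$, $n\geq2$, with
four cells around each $(n-2)$-face. By induction the link of a vertex $u$ is of
the stated type. Each facet of this link lies in a second cell, and adjacent
facets give the same new vertex. So the tiling is the suspension of the link.

Therefore the edge vectors at a vertex $v$ form $d$ pairs $\{a_i,-a_i'\}$, and a
tile at $v$ is spanned by one vector from each pair. Call the pair
\emph{straight} if $a_i=a_i'$.

\begin{clm}\label{straight}
At each vertex some pair is straight.
\end{clm}
\begin{proof}
Put $m_i=(a_i+a_i')/2$ and $h_i=(a_i-a_i')/2$. The tiles have equal volumes, and
adjacent tiles lie on opposite sides of their common facet. So
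$\det(m_1\pm h_1,\dotsc,m_d\pm h_d)$ is nonzero and independent of the signs. By
multilinearity, the $m_i$ are a basis, and if $h_i=\sum_jc_{ij}m_j$, then every
principal minor of $(c_{ij})$ vanishes. If no $h_i$ were zero, the directed graph
with an arc $i\to j$ whenever $c_{ij}\neq0$ would contain a cycle. A shortest
cycle would give a nonzero principal minor.
\end{proof}

Suppose that some pair is not straight. By edge-transitivity, every edge then
belongs to a non-straight pair at one of its ends at least. Moving along an edge
of the $i$th pair leaves the other $d-1$ pairs unchanged, since the tiles are
parallelotopes. So, starting anywhere and making at most $d$ moves, we reach a
vertex with no straight pair. This contradicts Claim \ref{straight}.

All pairs are thus straight, and $\sT$ is the lattice tiling spanned by
$a_1,\dotsc,a_d$. Scale these to unit length. The 2-faces are congruent, so
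$|a_i\cdot a_j|=\cos\beta>0$ for $i\neq j$. The 3-faces have equal volumes, so
their Gram determinants show that $(a_i\cdot a_j)(a_j\cdot a_k)(a_k\cdot a_i)$ is
the same for all triples. Write it as $t^3$, with $t=\pm\cos\beta$; if $d=2$ take
either sign. Change signs so that $a_1\cdot a_i=t$ for all $i>1$. Then
$a_i\cdot a_j=t$ for all $i\neq j$, and $\sT$ is rhombohedral.

\subsection{Spheres}
Now $d\geq3$ and $\beta+\gamma>180\dg$, and we derive a contradiction. Note that
$\gamma>90\dg$ and $\lambda\coloneqq\sin\beta/\sin\gamma>1$.

Let $Q$ be a 3-face. The angles at a vertex of $Q$ sum to less than $360\dg$. So,
listing its angles, each vertex has one of the types
\[
A=\gamma\gamma\gamma,\qquad B=\beta\gamma\gamma,\qquad C_n=\beta^n,\qquad
D_n=\beta^n\gamma .
\]
If type $A$ occurs, then $\gamma<120\dg$ and $\beta>60\dg$, so $D_n$ can occur only
for $n\leq3$.

Call an edge of $Q$ \emph{mixed} if its two faces have different angles at one
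end, and hence at both. Otherwise it is \emph{pure}: it has two angles $\beta$ at
one end, and two angles $\gamma$ at the other end, which has type $A$ or $B$.
Accordingly its dihedral angle is $\theta_A$ or $\theta_B$, where
\[
\sin\frac{\theta_A}2=\frac{\sin(\gamma/2)}{\sin\gamma},\qquad
\sin\frac{\theta_B}2=\frac{\sin(\beta/2)}{\sin\gamma}.
\]
In the vertex figure at the first end, the diagonal $\delta$ cutting off this
angle satisfies, respectively,
\begin{equation}\label{diag}
\sin(\delta/2)=\lambda\sin(\gamma/2)\qquad\text{or}\qquad
\sin(\delta/2)=\lambda\sin(\beta/2).
\end{equation}
In the first case $\delta>\gamma$. Let $\mu$ be the base angle of the triangle
with sides $\beta,\gamma,\gamma$. It is the dihedral angle of a mixed edge at a
vertex of type $B$. We have $\mu>90\dg$, $\mu>\theta_B$ and
$\sin\mu=\sin\theta_B/\lambda$.

Mixed edges exist. Otherwise, since links of vertices and of edges are
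connected, all 2-faces at a vertex would have the same angle there, contrary to
vertex-transitivity.

\begin{clm}\label{BD}
A mixed edge with one end of type $B$ has both ends of type $B$.
\end{clm}
\begin{proof}
Otherwise the other end has type $D_n$. Let $P_0P_1\dots P_n$ be its vertex
figure, with $P_nP_0=\gamma$ and with angle $\mu$ at $P_0$. The triangle
$P_nP_0P_1$ then has sides $\gamma,\beta,\gamma$, so $P_1P_n=\gamma$ and $n\geq3$.
The angle of the polygon at $P_1$ exceeds $\mu>\theta_B$, so it is $\theta_A$.
Thus type $A$ occurs, and $n=3$.

The diagonal cutting off $P_2$ has length $\gamma$. By \eqref{diag} this means
$h(\beta)=h(\gamma)$, where $h(t)=\sin t\,\sin(t/2)$. The function $h$ increases up
to about $109.5\dg$ and then decreases, and $h(120\dg)>h(90\dg)$. As
$90\dg<\gamma<120\dg$, we get $h(\beta)>h(90\dg)$, so $\beta>90\dg$. But then
$3\beta+\gamma>360\dg$.
\end{proof}

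\subsubsection{Type $B$ occurs}
At a vertex of type $B$, the angle $\beta$ lies between two mixed edges, and each
angle $\gamma$ lies between a mixed edge and the pure one. By Claim \ref{BD}, a
face with one vertex of type $B$ has three such vertices, and its fourth vertex
lies between two pure edges of angle $\theta_B$. Every edge of this face has an
end of type $B$. So the adjacent faces, and hence all faces, have the same form.

The figure at a fourth vertex is therefore a regular $n$-gon of side $\beta$ and
angle $\theta_B$. By \eqref{diag}, $\lambda=2\cos(180\dg/n)$. Since $\lambda>1$, we
have $n\geq4$, so $\lambda\geq\sqrt2$ and $\theta_B>90\dg$. Then
$\sin\mu<1/\sqrt2$, and $\mu>135\dg$.

Consider the 3-faces around a mixed edge of $Q$, in $\sT$ if $d=3$, and in a 4-face
containing $Q$ otherwise. Going around, the angle of the 2-faces at one end of
the edge changes an even number of times. So the edge is mixed in at least two
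of these 3-faces, and there are at least three in all. Their dihedral angles
sum to more than $135\dg+135\dg+90\dg=360\dg$, which is impossible.

\subsubsection{Type $B$ does not occur}
Now every pure edge has angle $\theta_A$, and every mixed edge has both ends of
type $D_n$. Such an end lies on a pure edge, so type $A$ occurs and $n\leq3$. Also
$n\neq2$, since $\delta>\gamma$. The figure at a vertex of type $D_3$ is an
isosceles trapezoid with three sides $\beta$, base $\gamma$ and diagonals
$\delta>\gamma$. Its base angles therefore exceed $\mu>90\dg$.

Put $x=\sin(\beta/2)$ and $y=\sin(\gamma/2)$. Ptolemy's theorem and \eqref{diag} give
\[
x^2+xy=\lambda^2y^2=\frac{x^2(1-x^2)}{1-y^2}.
\]
With $u=x/y\in(0,1)$, this reads $y^{-2}=1+u-u^3<1.39$. Hence
$\sin(\theta_A/2)=1/(2\sqrt{1-y^2})>0.94$, and $\theta_A>135\dg$.

Each vertex of type $D_3$ lies on two mixed edges and two pure edges, and the
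other ends of those pure edges have type $A$. So there are at least twice as many
pure edges as mixed ones. Thus $\mean_3>(2\cdot135\dg+90\dg)/3=120\dg$,
contradicting Claim \ref{mean}.

\section{Pentagons}\label{sec:pent}
Let $p=5$. By \ref{kalai}, $d$ is 3 or 4. If the stabilizer of a 2-face is
transitive on its edges, then the 2-face is regular, and so is $\sT$, by Claim
\ref{reg}. We show that the alternative is impossible. In that case the
stabilizer acts on the pentagon through a group of order at most 2, and so fixes
an edge. By Claim \ref{count}, the number $b$ of 2-faces at an edge is divisible
by 5. Let $a$ be the number of faces of a 3-face; Euler's formula gives
$a\geq12$. The link of a $(d-3)$-face has a simple planar graph, regular of
degree $r$, so $r\leq5$.

\subsection{Four dimensions}
We have $bf_1=5f_2$ and $af_3=rf_2$. So the Euler characteristic of the sphere,
or of the quotient torus, is
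\[
\chi=f_0+f_4+f_2\Bigl(1-\frac5b-\frac ra\Bigr).
\]
In both cases $\chi<f_0+f_4$. Hence $5/b>1-r/a\geq7/12$, which forces $b=5$. But
the graph of an edge link has $b$ vertices, and no simple planar graph on five
vertices is regular of degree at least 3.

\subsection{Three dimensions}
Here $b=r$, so $r=5$. We now measure angles in radians, so that
$\mean_3=2\pi/5$. The idea is that such small dihedral angles force too many
plane sections of a tile $Q$ to be triangles.

Describe a plane (a great 2-sphere, in $\S^3$) by its distance $t$ from a point
and the unit direction $n$ of the perpendicular from that point. The invariant
measure on planes is $dt\,dn$ in $\E^3$ and $\cos^2t\,dt\,dn$ in $\S^3$. The planes
meeting a segment of length $\ell$ have measure $\pi\ell$. Those meeting $Q$ have
measure $M=\frac12\sum_e\ell(\pi-\theta_e)$ in $\E^3$, and
$M+\operatorname{vol}Q$ in $\S^3$, where $\theta_e$ is the dihedral angle at the
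edge $e$ \cite{Sa}. As $Q$ has $5a/2$ edges, $M=3\pi a\ell/4$. Integrating $4$ minus
the number of edges crossed, we find that the triangular sections have measure
at least
\[
4M-\frac{5a}2\,\pi\ell=\frac{\pi a\ell}2 .
\]

Let $\Gamma$ be the dual graph of $Q$. It is planar, 3-connected and 5-regular, with
$a$ vertices. A triangular section gives a 3-cycle of $\Gamma$. Either the plane
cuts off a single vertex of $Q$, or the 3-cycle is \emph{separating}, having
vertices of $\Gamma$ on both sides.

Suppose a plane cuts off the vertex $v$, and take $v$ as the base point. Then
$n$ makes an acute angle with every edge at $v$, and $t<\ell$. (On the sphere we
use $\ell<\pi/2$, which holds as $5\ell<2\pi$.) These directions $n$ form the
polar of the vertex figure, whose area is the angle deficit at $v$. For almost
every $n$, the admissible $t$ are bounded away from $\ell$. The deficits sum to at
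most $4\pi$, so all planes cutting off a vertex together have measure less than
$4\pi\ell$. Each separating 3-cycle accounts for measure at most $\pi\ell$. So the
number $N$ of separating 3-cycles satisfies
\begin{equation}\label{many}
N>\frac a2-4>0 .
\end{equation}

Let $S$ be the set of vertices on one side of a separating 3-cycle. By
3-connectivity, each vertex of the cycle has a neighbor on each side. So at most
six edges join $S$ to the cycle. Clearly $|S|\geq3$, and planarity gives
$(5|S|-6)/2\leq3|S|-6$, that is, $|S|\geq6$. If $S$ is minimal under inclusion, no
vertex of $S$ lies on a separating 3-cycle. There are two disjoint minimal sets,
one on each side of any given separating cycle.

Let $m$ be the number of vertices of $\Gamma$ lying on separating 3-cycles. We have
shown that $m\leq a-12$. Each 2-face lies in two tiles, so by Claim \ref{count} the
fraction $m/a$ is a multiple of $1/2$. Hence also $m\leq a/2$. Averaging these two
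bounds gives $m\leq3a/4-6$.

At each of its vertices, a separating 3-cycle uses two of the five edges that
are not consecutive, and these two edges determine it. Two such cycles cannot
cross at a vertex, since they would have to cross a second time. A pentagon has
at most two non-crossing diagonals, so each vertex lies on at most two of these
cycles. Therefore $N\leq2m/3\leq a/2-4$, contradicting \eqref{many}.

This completes the proofs of Theorems \ref{thm:E} and \ref{thm:S}.

\section{Conclusion}
Each tile of a rhombohedral tiling has $2^d\,d!$ flags and $2\cdot d!$ symmetries,
all of which preserve the tiling. By Section \ref{sec:unique}, $\sB$ has exactly
twelve images under the $14400$ symmetries of the 600-cell. Every symmetry of
$\sB$ is one of these, as it permutes the vertices. So $\sB$ has $1200$ symmetries,
acting freely on its $7200$ flags. This gives the following count.

\begin{crl}
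A non-regular fully transitive tiling of $\E^d$ has exactly $2^{d-1}$ flag orbits,
and the one non-regular fully transitive spherical tiling has six.
\end{crl}

In particular, the plane rhombus tilings in Matteo's list are the only fully
transitive two-orbit tilings of any sphere or Euclidean space.

Two questions are left open. The first concerns hyperbolic space. Claims
\ref{count}--\ref{reg} have analogues there, but our lower bounds on dihedral
angles depend on the curvature being nonnegative, and we make no assertion about
that case.

The second is whether the face lattice of $\sB$ belongs to a convex 4-polytope. By
McMullen's theorem, no such polytope could have all its automorphisms realized as
symmetries. If one exists, Corollary \ref{crl:comb} holds for polytopes as well as
for fans. In any event, the corollary shows that a proof of the combinatorial
version of McMullen's theorem would have to use more than the topology of the
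boundary sphere and the lattice property. Combinatorially fully transitive
polytopes with two flag orbits were excluded in \cite{Ma2}.

\end{document}
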